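\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\demph}{\textbf}
\newcommand{\str}{\mathbf}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\pd}[1]{\mathbf{P}^{(#1)}}
\newcommand{\spt}{\mathbf{SPT}}
\newcommand{\mpt}{\mathbf{MPT}}
\newcommand{\bff}{\mathbf{BFF}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{Type-two Polynomial-time, One Level at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
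\maketitle

\begin{abstract}
Kapron and Steinberg proved that the type-two polynomial-time functionals are
exactly those that lambda-abstraction and application generate from the strongly,
or from the moderately, polynomial-time operators. Their proof leaves the hard
step to the Kapron-Cook theorem. This paper gives a short proof that needs neither
that theorem nor a recursion scheme. It is an induction on the nesting depth of
the running time. A machine that raises an exception whenever a short query gets a
long answer has smaller depth than the original, and two bounded loops suffice to
handle its exceptions. As by-products we obtain the Kapron-Cook theorem itself and
a factorization of every polynomial-time operator into finitely many operators
that are both strongly and moderately polynomial-time.

\medskip\noindent
\emph{Keywords:} type-two polynomial time; feasible functionals; oracle Turing
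machine; second-order polynomial; applied lambda-calculus
\end{abstract}

\tableofcontents

\section{Introduction}

A program that calls a subroutine cannot be judged by the length of its input
alone: the subroutine may return long answers, and the program must be given time
to read them. Second-order complexity theory models such programs as oracle Turing
machines and asks which of them are feasible. The accepted answer goes back to
Mehlhorn \cite{Meh76}, who extended Cobham's limited recursion to functionals.
Cook and Urquhart presented feasible functionals through a typed lambda-calculus
with a recursor \cite{CU93}. Kapron and Cook proved that at type two one obtains
the class $\p$ of functionals computable in time bounded by a
\demph{second-order polynomial} \cite{KC96}.

Can one make do with ordinary polynomials? Cook considered machines whose running
time is polynomial in the input and the longest oracle answer \cite{Cook92}. These
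are too powerful, but they become feasible if only a constant number of answers,
or of queries, may set a new record in length. The first restriction is due to
Kawamura and Steinberg \cite{KaS17} and defines the class $\spt$. The second is
due to Kapron and Steinberg \cite{KS20} and defines $\mpt$. Both classes are
smaller than $\p$, and the main theorem of \cite{KS20} says that closing either of
them under lambda-abstraction and application gives back all of it:
\[ \lambda(\mpt)_2=\p=\lambda(\spt)_2. \]
This theorem has since been used to characterize $\p$ by a programming language
\cite{HKMP22}.

The proof in \cite{KS20} defines the recursor from either class and then invokes
the Kapron-Cook theorem to turn an arbitrary polynomial-time machine into a term.
The difficulty lies in this last step. A limited recursion has to be told in
advance how long it runs and how large its values get, and a second-order
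polynomial cannot supply this information because it cannot be evaluated feasibly.
Kapron and Cook get around this by tracking, for all levels of nesting in the
polynomial, queries whose answers stand in for the size of the oracle. Ignjatovic
and Sharma, who treat the unit-cost model used here, extract a term from a proof
in second-order bounded arithmetic \cite{IS04}. Later work on iterators
\cite{KS19} shows that the recursor can be exchanged for other constants, which
leaves the passage from machines to terms as it was.

The present paper gives a direct proof that deals with one level of nesting at a
time. Suppose that we guess how long the answers to \emph{short} queries are, hand
the guess to the machine as an additional input, and make it raise an exception
when the guess turns out wrong. The running time of this machine has one level
less (Lemma~\ref{lem:guard}), so by induction it is given by a term. It remains to
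find a guess that causes no exception. After each failure we remember the
offending query and, over a binary alphabet, guess twice the length of its answer.
This may fail exponentially often. However, if it is still failing after a
polynomial number of attempts, then the last answer is exponentially long, and we
can afford as many further attempts as there are short queries
(Lemma~\ref{lem:fix}). These two lemmas replace the Kapron-Cook theorem. The only
outside result we use is the existence of normal forms in the simply typed
lambda-calculus.

Several ingredients are borrowed. Measuring second-order polynomials by depth,
storing a short query in place of its long answer, and playing the growth of
answers off against the number of short queries are ideas from the proof of Kapron
and Cook. That exponentially long answers pay for exhaustive search is also
exploited in \cite{KaS17}. Dummy queries and the truncation of answers are used as
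in \cite{KS20}, where exceptions and handlers serve to factor $\mpt$ through
$\spt$. Our bounded iterator is a variant of the one in \cite{KS19}. The easy
inclusions (Propositions~\ref{prop:revisions} and~\ref{prop:closed}) are known and
are proved here to keep the paper self-contained. What we contribute is the
reduction of depth at the level of machines, which allows the theorem to serve as
its own induction hypothesis, together with a handler that consists of one loop
run twice.

\subsection*{Preliminaries}

Fix a finite alphabet $\Sigma\supseteq\{\zero,\one\}$ with $\sigma$ letters.
Strings are written $\str a,\str b,\dots$ and the empty string is $\epsilon$. By
$\str a^{\le n}$ we mean $\str a$ cut off after $n$ symbols. We fix
polynomial-time tupling functions $\tup{\cdot,\dots,\cdot}$ with total
polynomial-time projections $\pi_i$ that never increase length, and we let
$\tup{\str a}=\str a$. A machine ``on input $\tup{\str a,\str b}$'' obtains
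$\str a$ and $\str b$ by projecting its input. Polynomials have coefficients in
$\NN$. Let $\B$ be the set of all functions $\Sigma^*\to\Sigma^*$. An
\demph{operator} is a total map $\B\to\B$.

\subsection{Second-order complexity theory}

We use the oracle machines of \cite{KS20}. They have separate query and answer
tapes, and an oracle call takes one step, in which the answer appears and the two
heads are rewound. A machine computes the operator $F$ if with oracle $\varphi$
and input $\str a$ it outputs $F(\varphi)(\str a)$. Within $t$ steps a machine can
only write queries and outputs of length at most $t$, and it can only read the
first $t$ symbols of an answer.

The \demph{size} of $\varphi\in\B$ is the non-decreasing function
$|\varphi|(n):=\max_{|\str q|\le n}|\varphi(\str q)|$. To \demph{erase} a value of
an oracle means to replace it by $\epsilon$. Erasing values does not increase the
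size, and it leaves a run unchanged up to and including the moment at which an
erased value is first asked for.

\begin{definition}
A \demph{second-order polynomial} $P(l,n)$ is a term built from $0$, $1$ and a
number variable $n$ by addition, multiplication and application of a function
variable $l$. Its \demph{depth} is the maximal number of nested applications of
$l$. An operator belongs to $\pd d$ if some machine computes it within
$P(|\varphi|,|\str a|)$ steps on all oracles $\varphi$ and inputs $\str a$, for
some $P$ of depth at most $d$. We set $\p:=\bigcup_d\pd d$.
\end{definition}

Thus a machine for an operator in $\pd0$ runs in time polynomial in the length of
its input, whatever the oracle. Second-order polynomials are monotone in both
arguments as long as $l$ is non-decreasing, and substituting second-order
polynomials for $n$ or for $l(\cdot)$ gives a second-order polynomial again.

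A general type-two functional $F$ takes string functions
$\varphi_1,\dots,\varphi_k$ of any arities and strings $\str a_1,\dots,\str a_j$,
and returns a string. As in \cite{KS20}, it is turned into an operator by tupling.
For $\chi\in\B$ let
$\chi_i(\str b_1,\dots,\str b_r):=\pi_i(\chi(\tup{\str b_1,\dots,\str b_r}))$,
where $r$ is the arity of $\varphi_i$, and put
$\hat F(\chi)(\str a):=F(\chi_1,\dots,\chi_k,\pi_1\str a,\dots,\pi_j\str a)$. We
call $F$ polynomial-time, and write $F\in\p$, if $\hat F\in\p$. The functional is
recovered from the operator by
\begin{equation}\label{eq:tupling}
F(\vec\varphi,\vec{\str a})
=\hat F\big(\lambda\str c.\tup{\varphi_1(\pi_1\str c,\pi_2\str c,\dots),\dots,
\varphi_k(\pi_1\str c,\pi_2\str c,\dots)}\big)\big(\tup{\vec{\str a}}\big).
\end{equation}

\section{Feasibility from finite revision}

We recall the two classes from \cite{KaS17,KS20}.

\begin{definition}
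A polynomial $p$ is a \demph{step-count} of a machine if each of its runs halts
within $p(m)$ steps, where $m$ is the largest length among the input and the
answers received in that run. A \demph{length revision} is an answer that is
longer than the input and all earlier answers. A \demph{lookahead revision} is a
query that is longer than all earlier queries; in particular the first query is
one. An operator is \demph{strongly polynomial-time}, or in $\spt$, if it is
computed by a machine with a polynomial step-count whose number of length
revisions is bounded by a constant. The class $\mpt$ of
\demph{moderately polynomial-time} operators is defined in the same way from
lookahead revisions.
\end{definition}

A machine with a polynomial step-count and a bounded number of queries qualifies
for both classes. One argument shows that both classes are feasible.

\begin{proposition}[$\spt\cup\mpt\subseteq\p$]\label{prop:revisions}
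Strongly and moderately polynomial-time operators are polynomial-time.
\end{proposition}

\begin{proof}
Consider a machine with step-count $p$ and at most $r$ revisions of one of the two
kinds. Fix $\varphi$ and $\str a$ and put
\[ B_0:=|\str a|,\qquad B_{j+1}:=B_j+|\varphi|(p(B_j)). \]
We claim that all answers received before the $(j+1)$-st revision have length at
most $B_j$. For $j=0$ this holds by the definition of a length revision, and it is
vacuous for lookahead revisions.

Assume the claim for $j$, and let $\str q$ be the query at which the $(j+1)$-st
revision happens, if there is one. Erase all values of $\varphi$ that are longer
than $B_j$. The machine still poses $\str q$, and now it halts within $p(B_j)$
steps. Hence $|\str q|\le p(B_j)$ and $|\varphi(\str q)|\le B_{j+1}$. Until the
next revision either no answer sets a new record or no query is longer than
$\str q$, depending on the kind of revision. In both cases the answers have length
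at most $B_{j+1}$, which proves the claim.

The run therefore takes at most $p(B_r)$ steps, and this is a second-order
polynomial in $|\varphi|$ and $|\str a|$.
\end{proof}

\section{Lambda-terms for polynomial-time machines}

Let $0$ be the type of strings, so that operators have type $(0\to0)\to0\to0$.

\begin{definition}
For a class $\X$ of operators, $\lambda(\X)$ is the set of simply typed
lambda-terms with constants for the members of $\X$ and for
$\epsilon$.\footnote{Without a constant of type $0$ there would be no closed term
of a type such as $(0\to0)\to0$. This is the only purpose of $\epsilon$. In a term
for a functional with a string argument it can be eliminated, by applying to that
argument the constant function provided by Lemma~\ref{lem:zero}.} The
\demph{two-section} $\lambda(\X)_2$ is the class of type-two functionals denoted
by closed terms of $\lambda(\X)$.
\end{definition}

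We first check that terms do not lead out of $\p$. We use the standard fact that
every simply typed term is $\beta\eta$-equal to a long normal form, that is, to a
term without $\beta$-redexes in which each variable and constant is applied to all
of its arguments \cite{Hin97}.

\begin{proposition}[$\lambda(\p)_2\subseteq\p$]\label{prop:closed}
A type-two functional denoted by a term over polynomial-time operators is
polynomial-time.
\end{proposition}

\begin{proof}
The long normal form of a closed type-two term abstracts function variables
$\varphi_1,\dots,\varphi_k$ and some string variables from a term of the grammar
\[ t\ ::=\ \epsilon\ \mid\ x\ \mid\ \varphi_i(t,\dots,t)\ \mid\ G(\lambda y.t)(t), \]
where $x,y$ are string variables and $G\in\p$. Interpret $\varphi_i$ as $\chi_i$
for an oracle $\chi$, and let $l:=|\chi|$. We show by induction that for each such
$t$ there is a second-order polynomial $P_t$ such that $t$ can be evaluated in
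time $P_t(l,n)$ whenever the values of its free string variables have total length
at most $n$.

The first two cases are trivial. In the third, evaluate the arguments, query
$\chi$ at their tuple and project the answer. The length of the query is bounded
by a second-order polynomial $Q$, and that of the answer by $l(Q)$.

For $t=G(\lambda y.t_1)(t_2)$ take a machine for $G$ with time bound $P$. Run it
on the value of $t_2$ and answer its queries by evaluating $t_1$. The simulated
oracle has size at most $\lambda m.P_{t_1}(l,n+m)$, so the machine takes at most
\[ R:=P\big(\lambda m.P_{t_1}(l,n+m),\,P_{t_2}(l,n)\big) \]
steps. It poses at most $R$ queries, each of length at most $R$. The total time is
thus polynomial in $n+P_{t_2}(l,n)+R+P_{t_1}(l,n+R)$.
\end{proof}

We turn to the converse. Call a function or functional \demph{definable} if it is
denoted by a closed term of $\lambda(\spt\cap\mpt)$. Anything that is built from
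definable objects by abstraction and application is again definable.

\subsection{Running times of depth zero}

This is the only step of the converse in which revisions are counted.

\begin{lemma}[Depth zero]\label{lem:zero}
All polynomial-time string functions and all operators in $\pd0$ are definable.
\end{lemma}

\begin{proof}
For a binary polynomial-time function $f$, the operator
$T(\varphi)(\str b):=f(\varphi(\epsilon),\str b)$ is computed with a polynomial
step-count and one query, and $f(\str a,\str b)=T(\lambda\str c.\str a)(\str b)$.
This covers pairing, and the other arities follow by repeating or pairing
arguments.

Now let $M$ compute $F$ within $p(|\str a|)$ steps. Let $H$ be the operator
computed by the following machine. On input $\tup{\str a,\str b}$ it poses the
dummy query $\one^{|\str b|}$ and ignores the answer. Then it simulates $M$ on
$\str a$ and returns the output of $M$, except that it stops with output
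$\epsilon$ if $M$ exceeds $|\str b|$ steps or receives an answer longer than
$\str b$.

This machine runs in time polynomial in the length of its input. No query is
longer than the first, so there is one lookahead revision. Only the first and the
last answer can be longer than the input, so there are at most two length
revisions. Hence $H\in\spt\cap\mpt$. As $M$ never reads more than $p(|\str a|)$
symbols of an answer,
\begin{equation}\label{eq:zero}
F(\varphi)(\str a)=H\big(\lambda\str q.\varphi(\str q)^{\le|\str b|}\big)
\big(\tup{\str a,\str b}\big)\qquad\text{for }\str b=\one^{p(|\str a|)}.
\end{equation}
Apart from $H$, this formula only involves polynomial-time functions.
\end{proof}

In particular the \demph{bounded iterator}
\[ I(\psi)(\tup{\str b,\str c,\str q})
   :=\big(\lambda\str t.\psi(\str t)^{\le|\str b|}\big)^{|\str c|}(\str q) \]
is definable. It lies in $\pd0$ because it is computed with $|\str c|$ queries,
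reading at most $|\str b|$ symbols of each answer.

\subsection{Trading a level for exceptions}

In the next lemma, $\str b$ is a guess at the length of the answers to short
queries. The first symbol of the output tells a result from an exception.

\begin{lemma}[Removing a level]\label{lem:guard}
For each $F\in\pd{d+1}$ there are a polynomial $p$ and an operator $G\in\pd d$
such that for all $\varphi,\str a,\str b$ the string
$G(\varphi)(\tup{\str a,\str b})$ is either
\begin{itemize}
\item $\zero F(\varphi)(\str a)$, or
\item $\one\str q$ for some $\str q$ with $|\str q|\le p(|\str a|)$ and
      $|\varphi(\str q)|>|\str b|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ compute $F$ with a time bound $P$ of depth at most $d+1$. The innermost
applications of $l$ in $P$ have the form $l(p_1(n)),\dots,l(p_k(n))$ with ordinary
polynomials $p_i$. Let $p:=p_1+\dots+p_k$, and obtain $Q$ from $P$ by replacing
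each of these applications by $n$. Then $Q$ has depth at most $d$.

Given $\varphi,\str a,\str b$, call $\str q$ \emph{offending} if
$|\str q|\le p(|\str a|)$ and $|\varphi(\str q)|>|\str b|$. The machine for $G$
simulates $M$ on $\str a$. At the first offending query $\str q$ it stops and
returns $\one\str q$. If there is none, it returns $\zero$ followed by the output
of $M$. So the value is as claimed.

To bound the time, let $n$ be the length of the input $\tup{\str a,\str b}$, and
obtain $\psi$ from $\varphi$ by erasing the values at all offending strings. The
simulated steps form an initial part of the run of $M$ with oracle $\psi$. We have
$|\str a|\le n$ and $|\psi|(p_i(|\str a|))\le|\str b|\le n$ for all $i$. By
monotonicity, the number of simulated steps is therefore at most
\[ P(|\psi|,|\str a|)\le Q(|\psi|,n)\le Q(|\varphi|,n). \]
The simulation lets $M$ read the actual answer tape, so answers are never copied,
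and to test a query it reads at most $|\str b|+1$ symbols of the answer. Its
running time is thus polynomial in $n+Q(|\varphi|,n)$, which is a bound of depth
at most $d$.
\end{proof}

Handling the exceptions amounts to finding a fixed point. Recall that $\sigma$ is
the size of the alphabet.

\begin{lemma}[Two loops suffice]\label{lem:fix}
Let $\varphi\in\B$, let $D$ be the set of strings of length at most $m$, and let
$s\colon D\to D$ satisfy $|\varphi(s(\str q))|>\sigma|\varphi(\str q)|$ whenever
$s(\str q)\ne\str q$. Put
\[ \str u:=s^{m+1}(\epsilon)\qquad\text{and}\qquad
   \str v:=s^{|\varphi(\str u)|}(\str u). \]
Then $s(\str v)=\str v$.
\end{lemma}

\begin{proof}
If $\str u$ is a fixed point there is nothing to show. Otherwise none of the $m+1$
steps that lead to $\str u$ was stationary, and therefore
$|\varphi(\str u)|\ge1+\sigma+\dots+\sigma^m=|D|$. Along an orbit of $s$ the
number $|\varphi(\cdot)|$ increases strictly until a fixed point is reached, so no
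string repeats before then. Hence every orbit reaches a fixed point within $|D|$
steps.
\end{proof}

\subsection{The closures of $\spt$ and $\mpt$}

\begin{theorem}[$\lambda(\mpt)_2=\p=\lambda(\spt)_2$]\label{thm:main}
Let $\X$ be any class of operators with $\spt\cap\mpt\subseteq\X\subseteq\p$. Then
$\lambda(\X)_2=\p$. In particular this holds for $\X=\spt$ and for $\X=\mpt$.
\end{theorem}

\begin{proof}
The last sentence follows from the rest by Proposition~\ref{prop:revisions}, and
$\lambda(\X)_2\subseteq\p$ holds by Proposition~\ref{prop:closed}. For the other
inclusion it is enough, by \eqref{eq:tupling} and Lemma~\ref{lem:zero}, to show
that every operator in $\pd d$ is definable. We use induction on $d$. The case
$d=0$ is Lemma~\ref{lem:zero}.

Let $F\in\pd{d+1}$ and take $p$ and $G$ from Lemma~\ref{lem:guard}. By the
induction hypothesis $G$ is definable. For given $\varphi$ and $\str a$ put
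$m:=p(|\str a|)$ and
\begin{align*}
g(\str q)&:=G(\varphi)\big(\tup{\str a,\one^{\sigma|\varphi(\str q)|}}\big),
&\str u&:=I(s)\big(\tup{\one^m,\one^{m+1},\epsilon}\big),\\
s(\str q)&:=\begin{cases}\str q'&\text{if }g(\str q)=\one\str q',\\
                         \str q&\text{otherwise,}\end{cases}
&\str v&:=I(s)\big(\tup{\one^m,\varphi(\str u),\str u}\big).
\end{align*}
These are terms in $\varphi$ and $\str a$ built from $G$, $I$ and polynomial-time
functions.

If $g(\str q)=\one\str q'$, then $|\str q'|\le m$ and
$|\varphi(\str q')|>\sigma|\varphi(\str q)|$, and in particular
$\str q'\ne\str q$. So $s$ maps the strings of length at most $m$ to themselves
and meets the hypothesis of Lemma~\ref{lem:fix}. The truncation in $I$ has no
effect on these strings, so $\str u$ and $\str v$ are the strings of that lemma,
and $s(\str v)=\str v$. Consequently $g(\str v)$ is not of the form $\one\str q'$,
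which leaves
\[ g(\str v)=\zero F(\varphi)(\str a). \]
Dropping the first symbol of $g(\str v)$ gives a term for $F$.
\end{proof}

Since all polynomial-time functionals are definable, nothing changes if $\spt$ and
$\mpt$ are taken to include the functionals $F$ for which $\hat F$ is in the
respective class.

\subsection{Consequences for recursion and composition}

The proof of the main theorem is now complete. We record two further results that
it yields.

The \demph{basic feasible functionals} $\bff$ are the functionals, of any finite
type, denoted by terms whose constants are the polynomial-time functions and the
Cook-Urquhart recursor $\Rec$ \cite{CU93,KS20}. Here
$\Rec(\varphi,\str a,\psi,\epsilon):=\str a$, and for a letter $i$ the value
$\Rec(\varphi,\str a,\psi,\str ci)$ is
$\varphi(\str ci,\Rec(\varphi,\str a,\psi,\str c))$ if this string is no longer
than $\psi(\str ci)$, and $\psi(\str ci)$ otherwise. The next statement contains
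the Kapron-Cook theorem as well as the version of Theorem~\ref{thm:main} for all
finite types that is given in \cite{KS20}.

\begin{corollary}[$\lambda(\spt)=\bff=\lambda(\mpt)$]
In every finite type, the closed terms of $\lambda(\spt)$ and those of
$\lambda(\mpt)$ denote exactly the basic feasible functionals. In particular
$\bff_2=\p$.
\end{corollary}

\begin{proof}
It suffices to express the constants of each system in the others. The value
$\Rec(\varphi,\str a,\psi,\str c)$ is computed in $|\str c|$ rounds whose results
have length at most $|\str a|+|\psi|(|\str c|)$. So $\Rec\in\p$, and all constants
of $\bff$ are definable.

Conversely, the induction in Theorem~\ref{thm:main} uses $\spt\cap\mpt$ only
through Lemma~\ref{lem:zero}. To see that $\p\subseteq\bff$ we therefore only need
$\pd0\subseteq\bff$. Given a machine with time bound $p(|\str a|)$, cut its answer
tape off after $p(|\str a|)$ symbols. Its configurations then have codes of length
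polynomial in $|\str a|$. The successor of a configuration, which for a halting
configuration we take to be itself, is obtained by polynomial-time functions and
one application of the oracle. With a constant bounding function, $\Rec$ iterates
this step $p(|\str a|)$ times.
\end{proof}

Kapron and Steinberg asked for a direct proof of their theorem that decomposes an
operator into concrete factors \cite[Section~4]{KS20}. Our terms can be read in
this way.

\begin{corollary}[Composition suffices]\label{cor:composition}
Every operator in $\pd d$ is a composition of at most $5d+3$ operators from
$\spt\cap\mpt$. Hence the closure of $\spt$, or of $\mpt$, under composition is
the class of all polynomial-time operators.
\end{corollary}

\begin{proof}
For $d=0$, equation \eqref{eq:zero} gives $F=A\circ H'\circ B$ with
\[ A(\psi)(\str a):=\psi(\tup{\str a,\one^{p(|\str a|)}}),\qquad
   B(\varphi)(\tup{\str q,\str b}):=\varphi(\str q)^{\le|\str b|}. \]
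Here $H'$ is computed like $H$, except that each simulated query $\str q$ is
replaced by $\tup{\str q,\str b}$ and the dummy query is made long enough to
dominate these.

For the induction step, outer factors need access to the original oracle. Let
$\varphi\oplus\psi$ send $\zero\str c$ to $\varphi(\str c)$, send $\one\str c$ to
$\psi(\str c)$, and send all other strings to $\epsilon$. Put
$G^+(\varphi):=\varphi\oplus G(\varphi)$. If $G=H_1\circ\dots\circ H_k$ with
$H_i\in\spt\cap\mpt$, then $G^+$ also has $k$ such factors, namely $H_k^+$
followed by the operators $\varphi\oplus\psi\mapsto\varphi\oplus H_i(\psi)$ for
$i=k-1,\dots,1$. Indeed, a machine for one of these either forwards a single query
or runs a machine for $H_i$, with a letter prefixed to all queries if $i<k$. This
preserves polynomial step-counts and finiteness of revisions.

In the notation of Theorem~\ref{thm:main} we now have
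$F=E\circ J^+\circ S^+\circ G^+$ for the following operators. On input
$\tup{\str a,\str q}$, the operator $S$ computes $s(\str q)$ with two queries. On
input $\tup{\str a,\str c,\str q}$, the operator $J$ iterates $s$ on $\str q$ for
$|\str c|$ rounds, truncating to length $p(|\str a|)$. On input $\str a$, the
operator $E$ asks for $\str u$, $\varphi(\str u)$, $\str v$, $\varphi(\str v)$ and
$g(\str v)$, and drops the first symbol of the last answer. We have
$S,E\in\spt\cap\mpt$ and $J\in\pd0$, so $F$ needs at most five factors more than
$G$. Finally, compositions stay in $\p$ by Propositions~\ref{prop:revisions}
and~\ref{prop:closed}.
\end{proof}

\section{Conclusions and future work}

The characterization of type-two polynomial time by finite revision follows from
two elementary facts. One level of a second-order running time can be traded for
an exception, and the exceptions can be handled by running a bounded loop twice.
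The argument depends on the time bound holding for all oracles, because it applies
the bound to oracles with erased values. This is to be expected: for partial
operators, a time bound that holds only on the domain need not yield a
polynomial-time total extension \cite{KaS17}.

We have not tried to minimize the number of factors in
Corollary~\ref{cor:composition}, and we prove no lower bound for it. Whether this
number has to grow with the depth, and in particular whether
$\mpt\circ\mpt=\p$, is a question from \cite{KS20} that we leave open.

\end{document}
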